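\documentclass[twocolumn,amsmath,amssymb,aps,prb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Peierls insulators at arbitrarily weak field in a one-dimensional $Z_2$ lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a one-dimensional $Z_2$ lattice gauge theory of hard-core bosons is an insulator at every nonzero electric coupling $h$, in each Gauss law sector with one static charge per two-site cell. Moving $q$ particles away from half filling costs at least $h|q|$, for any hopping $t$ and any system size, and the constant is optimal for this class of sectors. In the alternating sector we also show that the ground state is unique, has charge density wave order, and has a gap to all excitations. At weak coupling this gap lies between constant multiples of $t(h/t)^{6/7}$ and $t(h/t)^{4/7}$, so it opens with infinite slope. The proofs use an exact mapping to an XY ferromagnet and an inequality between the gap and the magnetization of that magnet.
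\end{abstract}

\maketitle

\section{Introduction}

Lattice gauge theories can now be built in the laboratory, where the initial state selects a pattern of static charges, or Gauss law sector \cite{schweizer,sm}. The choice matters even for the simplest example, a chain of bosons coupled to a $Z_2$ gauge field. Without static charges the bosons bind into a gapless liquid of pairs \cite{borla}, which extra interactions can turn into a Mott insulator \cite{kebric}. Here we prove that suitable static charges produce an insulator on their own, however weak the electric field term is.

Sharma and Mueller surveyed the periodic sectors \cite{sm}. Their most prominent phase is an insulator at filling $\nu=1$, where there are as many bosons as static charges. Using bosonization and the density matrix renormalization group in the alternating sector, they argued that it results from a Peierls instability at infinitesimal field $h$. In earlier Monte Carlo work on the fermionic version of the model, Frank, Huffman and Chandrasekharan found that the alternating sectors dominate at low temperature, with mass scales growing roughly as $h^{0.579}$ \cite{fhc}. To our knowledge the gap has not been proved at weak field. The difficulty is that the $h=0$ chain is gapless and the field is a strongly relevant, non-local perturbation of its free fermions.

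Our starting point is a unitary map between the gauged and ungauged XX chains, found at $h=0$ by Pace, Chatterjee and Shao \cite{pcs}. We observe that, in exponentially many sectors, it turns the electric term into magnetic fields covered by the Lee--Yang theorem \cite{sf}.

That theorem has long been used to bound masses from below \cite{pl,grs}. For quantum magnets with a longitudinal field $u$ on every spin, Rayudu and Takahashi recently proved a gap of $u/4$ \cite{rt}, and Bravyi, Gosset, Liu and Wong proved the optimal general bound $2u$ \cite{bglw}. We go beyond these bounds in two ways. We control every particle number with a longitudinal field on only half of the spins, and we use the rotation symmetry of the exchange to obtain a gap that is parametrically larger than the field.

\section{Model}\label{model}

We take a ring with an even number $L\ge4$ of sites. Link $j$ joins sites $j$ and $j+1$, and
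\begin{equation}
H=-t\sum_j\big(b_{j+1}^\dagger\sigma^z_jb_j+{\rm h.c.}\big)-h\sum_j\sigma^x_j ,
\end{equation}
with hard-core bosons $b_j$ and $t,h>0$. A sector is a choice of the conserved signs $G_j=\sigma^x_{j-1}(-1)^{n_j}\sigma^x_j$.

Within a sector the link spins $\tau^x_j=\sigma^x_j$ label the states, and $n_j=(1-G_j\tau^x_{j-1}\tau^x_j)/2$. A hop across link $j$ flips $\tau^x_j$ and is possible when $n_j\ne n_{j+1}$. This gives the spin model \cite{borla,sm}
\begin{equation}\label{spin}
H=-\frac t2\sum_j\tau^z_j\big(1-G_jG_{j+1}\tau^x_{j-1}\tau^x_{j+1}\big)-h\sum_j\tau^x_j .
\end{equation}

We write $e$ for even indices and $o$ for odd ones. We call a sector {\em paired} if $G_{e-1}G_e=-1$ for every $e$, so that each cell $(e-1,e)$ holds one static charge. There are $2^{L/2}$ paired sectors, and they need not be periodic. Examples are $+--++--+$ and the {\em alternating} sector $+-+-$, in which $G_o=1$. In all of them $\nu=1$ means $N=L/2$ bosons, and the allowed values of $q=N-L/2$ are even.

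In a paired sector define
\begin{equation}
\begin{aligned}
A_e&=\tau^x_e, & B_e&=G_{e+1}\tau^z_e\tau^x_{e+1},\\
A_{e+1}&=\tau^x_e\tau^z_{e+1}, & B_{e+1}&=G_{e+1}\tau^x_{e+1}.
\end{aligned}
\end{equation}
These operators square to one, $A_j$ anticommutes with $B_j$, and all other pairs commute. They are therefore two Pauli components of $L$ new spins. Substitution into Eq.~(\ref{spin}) gives
\begin{equation}\label{dual}
K\equiv-H=K_{\rm ex}+h\sum_eA_e+h\sum_oG_oB_o ,
\end{equation}
where
\begin{equation}
K_{\rm ex}=\frac t2\sum_j\big(A_jA_{j+1}+B_jB_{j+1}\big).
\end{equation}
This is an XY ferromagnet in in-plane fields that are perpendicular on neighboring sites. We work with $K$, so the ground state has the largest eigenvalue.

\section{Results}

Let $E(N)$ be the lowest energy with $N$ bosons. Our first result is that in every paired sector, for all $t,h>0$ and all $L$,
\begin{equation}\label{R1}
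E(L/2+q)-E(L/2)\ge h|q| .
\end{equation}
The density is thus exactly $1/2$ for chemical potentials $|\mu|<h$. The dimensionless charge gap of Ref.~\cite{sm}, $\Delta=[E(N+2)+E(N-2)-2E(N)]/2t$ at $N=L/2$, is at least $2h/t$. The constant in Eq.~(\ref{R1}) cannot be raised for this class of sectors. In $+--++--+$, flipping the link between two $+$ sites adds two bosons, at a cost that tends to $2h$ as $t\to0$.

Our remaining results concern the alternating sector. Its ground state is unique. The gap $\gamma$ to the next state in the sector, charged or neutral, obeys
\begin{equation}\label{R2}
t\Delta\ge\gamma\ge\sqrt2\,h .
\end{equation}
For $h\le t/4$ and $L\ge(t/h)^{8/7}$ we have the two-sided bound
\begin{equation}\label{R3}
c\,(h/t)^{6/7}\le\gamma/t\le C\,(h/t)^{4/7}.
\end{equation}
Throughout, $c$ and $C$ denote positive numerical constants that may change from line to line. Finally, the order parameter $O_{cdw}=(2/L)\sum_j(-1)^j\av{n_j}$ satisfies
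\begin{equation}\label{R4}
\liminf_{L\to\infty}O_{cdw}>0\quad\text{for every }h>0 .
\end{equation}

A local spin Hamiltonian with a unique, uniformly gapped ground state has exponentially decaying connected correlations \cite{hk}. The pair operator $b_j\sigma^z_jb_{j+1}$ is local in the spins of Eq.~(\ref{spin}) and has zero mean. Equation~(\ref{R2}) therefore also rules out pair superfluidity in this state.

We derive Eqs.~(\ref{R1}) and (\ref{R2}) in Sec.~\ref{sec:gap}, Eq.~(\ref{R3}) in Sec.~\ref{sec:weak}, and Eq.~(\ref{R4}) in Sec.~\ref{sec:cdw}.

\subsection{Insulator at every field}\label{sec:gap}

\subsubsection{Complex fields}

We adapt the subharmonic function method of Refs.~\cite{pl,grs}. Choose two perpendicular axes in the $AB$ plane and let $K(z)=K_0+zM$. Here $M$ is the sum of the spin components along the first axis over some set of sites, and $K_0$ is $K_{\rm ex}$ plus arbitrary real fields along the second axis. Appendix~\ref{app:ly} shows that
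\begin{equation}\label{LY}
Z_\beta(z)=\Tr e^{\beta K(z)}\ne0\quad\text{for }\re z>0,\ \beta>0 .
\end{equation}
Let $s(z)$ be the largest real part of an eigenvalue of $K(z)$. We need three facts about this continuous function.

(i) It is subharmonic. It is the logarithm of the spectral radius of the analytic matrix $e^{K(z)}$, and such logarithms are subharmonic by Vesentini's theorem \cite{ransford}.

(ii) If $M_{\max}$ is the largest eigenvalue of $M$, then $s(z)-M_{\max}\re z$ is bounded for $\re z\ge0$. Since $zM$ is normal, the eigenvalues of $zM+aK_0$ with $0\le a\le1$ lie in discs of radius $\|K_0\|$ around those of $zM$. By continuity in $a$, each one stays in its connected cluster of discs. The resulting bound depends on $L$, which will not matter.

These two facts hold for any Hermitian $K_0$ and $M$. The third uses Eq.~(\ref{LY}).

(iii) The function $s$ is harmonic for $\re z>0$. For $\beta\ge1$ the functions $Z_\beta^{1/\beta}$, chosen positive on the real axis, are analytic, zero-free and locally uniformly bounded there. On the real axis they converge to $e^{s}$. By the theorems of Vitali and Hurwitz they converge on the whole half plane to a zero-free analytic function. Hence $\beta^{-1}\ln|Z_\beta|$ has a harmonic limit. To identify it, note that $e^{-\beta s(z)}Z_\beta(z)$ is a finite sum of phases $e^{i\beta\xi}$ with positive coefficients, plus decaying terms. It is bounded and does not tend to zero, so the limit is $s(z)$.

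We will construct continuous functions $g\ge0$ that are superharmonic for $\re z>0$, with $g-\delta\re z$ bounded for some constant $\delta$. This difference is nonnegative on the imaginary axis. A superharmonic function that is bounded below obeys the minimum principle with no condition at infinity \cite{ransford}. Therefore
\begin{equation}\label{PL}
g(z)\ge\delta\re z .
\end{equation}

\subsubsection{Charge gap}

In a paired sector, replace $h$ by $z$ on the even links only, so that $M=\sum_eA_e$ and $M_{\max}=L/2$. The remaining fields in Eq.~(\ref{dual}) are along $B$, so Eq.~(\ref{LY}) applies whatever the signs $G_o$ are.

The operator $K(z)$ conserves $N$. Let $s_q(z)$ be the analog of $s(z)$ for its restriction to $N=L/2+q$. Then $g=s-s_q$ is nonnegative, and it is superharmonic by (i) and (iii).

Multiplying Gauss' law on the two sites of a cell gives
\begin{equation}
(-1)^{n_{e-1}+n_e}=-A_{e-2}A_e .
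\end{equation}
A cell holds exactly one boson unless its bounding links differ, in which case it holds zero or two. Each even link bounds two cells, so a state with excess charge $q$ has at least $|q|/2$ reversed even links. On such states $M\le L/2-|q|$, and (ii) gives $\delta\ge|q|$.

At $z=h$, Eq.~(\ref{PL}) says that $E(L/2+q)$ exceeds $\min_NE(N)$ by at least $h|q|$. The minimum must then occur at $q=0$, which proves Eq.~(\ref{R1}).

\subsubsection{Excitations}

In the alternating sector set $v=h/\sqrt2$ and take instead
\begin{equation}\label{Kz}
K(z)=K_{\rm ex}+\sum_j\Big[z\frac{A_j+B_j}{\sqrt2}+v(-1)^j\frac{A_j-B_j}{\sqrt2}\Big].
\end{equation}
The gauge theory is the point $z=v$. Let $s_2(z)$ be the analog of $s(z)$ for $K\otimes1+1\otimes K$ acting on antisymmetric tensors. It is the sum of the two largest real parts in the spectrum of $K(z)$, counted with multiplicity. The function
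\begin{equation}\label{gdef}
g(z)=2s(z)-s_2(z)
\end{equation}
is nonnegative and superharmonic, and for real $z$ it is the spectral gap of $K(z)$.

The two largest eigenvalues of $M$ are now $L$ and $L-2$, so $\delta=2$. Hence $\gamma=g(v)\ge\sqrt2h$. States with $q=\pm2$ are excited states, so $t\Delta\ge\gamma$, completing Eq.~(\ref{R2}). The value $2v$ agrees with the general bound of Ref.~\cite{bglw}. The complex-field derivation lets us improve on it.

\subsection{Gap at weak field}\label{sec:weak}

\subsubsection{Gap and magnetization}\label{sec:cone}

Consider $K=K_{\rm ex}+F$, where $F=\sum_j(h^A_jA_j+h^B_jB_j)$. When all of these fields are strictly positive, we show that the ground state is unique and that its gap obeys
\begin{equation}\label{hm}
\gamma\ge2\min_j\min\Big\{\frac{h^A_j}{\av{A_j}},\frac{h^B_j}{\av{B_j}}\Big\}.
\end{equation}
For a uniform field $u$ along the diagonal, with magnetization $m$, this reads $\gamma\ge2u/m$. The proof works for XY ferromagnets on any connected graph. It combines a Ward identity with a matrix form of the doubling argument behind the Ginibre inequalities \cite{gallavotti,blu}.

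Represent $A_j$ and $B_j$ by real symmetric matrices. Call
\begin{equation}
P=\prod_{j\in S}A_j\prod_{j\in T}B_j
\end{equation}
a string, where $S$ and $T$ are sets of sites. Strings have equal norms and form an orthogonal basis of the real matrices under $(X,Y)=\Tr X^TY$. A string is symmetric if an even number of sites carry $AB$, and antisymmetric otherwise.

Let $\mathcal C$ be the cone of nonnegative combinations of strings, so that $(X,Y)\ge0$ on $\mathcal C$. Let $U$ be a product of $A$'s and $V$ a product of $B$'s. Then $UP$ and $PV$ are strings, while $PU=\pm UP$ and $VP=\pm PV$. Consequently the four maps
\begin{equation}\label{maps}
X\mapsto UX\pm XU,\qquad X\mapsto XV\pm VX
\end{equation}
preserve $\mathcal C$. For nonnegative fields, $\mathcal LX=KX+XK$ is therefore a symmetric operator with nonnegative entries in the string basis. It preserves the symmetric and antisymmetric subspaces, and we apply the Perron--Frobenius theorem to each.

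For positive fields, $\mathcal L$ connects every symmetric string to the identity. The field terms give the on-site moves $1\leftrightarrow A$ and $1\leftrightarrow B$. The term $A_jA_{j+1}$ gives $(AB,B)\leftrightarrow(B,AB)$ and $(AB,AB)\leftrightarrow(B,B)$, which transport the factors $AB$ and remove them in pairs. The top eigenvalue on symmetric matrices is thus simple. It follows that the normalized ground state $\psi$ is unique, and that $\rho=\psi\psi^T$ has a positive coefficient on every symmetric string.

On antisymmetric matrices we get a nonzero top eigenvector $\omega\in\mathcal C$. It has the form $\omega=\phi\psi^T-\psi\phi^T$, where $\phi$ is a first excited state. Define
\begin{equation}
x_j=\phi^TA_j\psi,\quad y_j=-\phi^TB_j\psi,\quad r_j=\phi^TA_jB_j\psi .
\end{equation}
By Eq.~(\ref{maps}), $X_j=A_j\rho-\rho A_j$ and $Y_j=\rho B_j-B_j\rho$ belong to $\mathcal C$. Hence
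\begin{equation}
2x_j=(\omega,X_j)\ge0,\qquad 2y_j=(\omega,Y_j)\ge0 .
\end{equation}
At least one $x_j$ is positive. Indeed, any string $P$ occurring in $\omega$ carries $AB$ on some site $j$. The symmetric string $A_jP$ occurs in $\rho$ and anticommutes with $A_j$, so $P$ occurs in $X_j$.

The matrix $A_jY_j+Y_jA_j$ also belongs to $\mathcal C$. Its inner product with $\omega$ is $2(x_j\av{B_j}+y_j\av{A_j}-r_j)$, so
\begin{equation}\label{key}
r_j\le x_j\av{B_j}+y_j\av{A_j}.
\end{equation}

The generator of in-plane rotations, $Q=\sum_jA_jB_j$, commutes with $K_{\rm ex}$. Since $[A_j,Q]=2B_j$ and $[B_j,Q]=-2A_j$, evaluating $\phi^T[K,Q]\psi$ gives
\begin{equation}\label{ward}
\gamma\sum_jr_j=2\sum_j\big(h^A_jy_j+h^B_jx_j\big).
\end{equation}
The $x_j$ and $y_j$ are nonnegative and not all zero, so Eqs.~(\ref{key}) and (\ref{ward}) imply Eq.~(\ref{hm}).

\subsubsection{Lower bound}

Let $\lambda[F]$ be the largest eigenvalue of $K_{\rm ex}+F$. It is convex in $F$, and even because a $\pi$ rotation reverses $F$. Thus $\lambda[F]\ge\lambda[0]$. The variational principle gives $\lambda[2F]\ge\lambda[F]+\av F$. If all fields lie in $[0,w]$, the energy estimate of Appendix~\ref{app:energy} yields
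\begin{equation}\label{Fbound}
\av F\le\lambda[2F]-\lambda[0]\le Ct\big[L(w/t)^{8/7}+1\big].
\end{equation}
For $w\ge h$ and $L\ge(t/h)^{8/7}$, the last term can be absorbed into $C$.

Equation~(\ref{hm}) does not apply directly to the gauge theory, where half of the field components vanish. We apply it to Eq.~(\ref{Kz}) at real $z=u\ge2v$. There the components $(u\pm v)/\sqrt2$ all lie in $[u/3,2u]$.

The averages $\av{A_j}$ and $\av{B_j}$ are positive and have period two. If $m_*$ is the largest of them, then $\av F\ge Lum_*/6$. Equation~(\ref{Fbound}) gives $m_*\le C(u/t)^{1/7}$, and Eq.~(\ref{hm}) gives
\begin{equation}
g(u)\ge g_1\equiv c\,t(h/t)^{6/7}\qquad(u\ge2v).
\end{equation}

We now return to $z=v$ using superharmonicity. The function $(2/\pi)\re\arcsin(z/2v)$ is bounded and harmonic in the right half plane cut along $[2v,\infty)$. It equals $0$ on the imaginary axis and $1$ on the cut. The minimum principle for the function in Eq.~(\ref{gdef}) gives
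\begin{equation}
\gamma=g(v)\ge\frac2\pi\arcsin\Big(\frac12\Big)g_1=\frac{g_1}3 ,
\end{equation}
which is the lower bound in Eq.~(\ref{R3}).

\subsubsection{Upper bound}

For the upper bound we combine sum rules with the uncertainty relation, in the manner of Ref.~\cite{ps}. In the alternating sector, Eq.~(\ref{dual}) is invariant under reflection about a site, and under a unit translation combined with $A\leftrightarrow B$. Its unique ground state therefore has uniform values of
\begin{equation}
m=\av{A_e}=\av{B_o},\quad\kappa=\av{A_jA_{j+1}}=\av{B_jB_{j+1}} .
\end{equation}
Physically, $m=\av{\sigma^x_j}$ and $-t\kappa$ is the kinetic energy per link.

We first bound $\kappa$ from below. We have $m\le1$ and $t\kappa+hm\ge\lambda[0]/L\ge2t/\pi$, so $\kappa>1/3$ for $h\le t/4$. For general $h$, take a product state with each spin tilted by $\alpha$ from its own field toward that of its neighbors. It gives $t\kappa\ge h(\cos\alpha-1)+(t/2)\sin2\alpha$, which is positive for small $\alpha$ and independent of $L$.

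Set $\theta_j=\sin(2\pi j/L)$, $f_j=\theta_j-\theta_{j-1}$ and $k=2\sin(\pi/L)$. Define
\begin{equation}
N_f=\sum_jf_j(n_j-\av{n_j}),\qquad Q_\theta=\sum_j\theta_jA_jB_j .
\end{equation}
The densities are $n_e=(1+B_{e-1}A_e)/2$ and $n_{e+1}=(1-A_eB_{e+1})/2$. They give $\av{[n_j,Q_\theta]}=\kappa f_j$, and hence
\begin{equation}
\kappa k^2L/2=\av{[N_f,Q_\theta]}\le2\|N_f\psi\|\,\|Q_\theta\psi\| .
\end{equation}
Both vectors on the right are orthogonal to $\psi$, so
\begin{align}
\gamma\|N_f\psi\|^2&\le\tfrac12\av{[[K,N_f],N_f]}=t\kappa k^4L/4,\\
\gamma\|Q_\theta\psi\|^2&\le-\tfrac12\av{[[K,Q_\theta],Q_\theta]}=(hm+t\kappa k^2)L .
\end{align}
Combining these three inequalities, we find
\begin{equation}\label{upper}
\gamma^2\le4thm/\kappa+4t^2k^2 .
\end{equation}
Under the conditions of Eq.~(\ref{R3}), Eq.~(\ref{Fbound}) gives $hm\le Ct(h/t)^{8/7}$, and also $k^2\le C(h/t)^{8/7}$. This proves the upper bound.

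\subsection{Charge density wave}\label{sec:cdw}

In the new spins, $O_{cdw}=\av{A_eB_o}$ for neighbors $e$ and $o$. The identity $\av{[K,A_eB_e]}=0$ reads
\begin{equation}
\av{A_eB_o}=\av{A_oB_e}+(h/t)\av{B_e}.
\end{equation}
The fields are nonnegative and the ground state is unique, so $\rho\in\mathcal C$ and $\av{A_oB_e}\ge0$. For products $V,V'$ of $B$'s, Eq.~(\ref{maps}) gives the Ginibre inequality
\begin{equation}
2\big(\av{VV'}-\av V\av{V'}\big)=\big([\rho,V],[\rho,V']\big)\ge0 .
\end{equation}
Taking $V=B_eB_o$ and $V'=B_o$ shows that $\av{B_e}\ge\kappa m$. With Eqs.~(\ref{R2}) and (\ref{upper}),
\begin{equation}
O_{cdw}\ge\frac{h\kappa m}{t}\ge\kappa^2\Big(\frac{h^2}{2t^2}-k^2\Big).
\end{equation}
As $L\to\infty$, $k$ vanishes and $\kappa$ stays bounded away from zero. This proves Eq.~(\ref{R4}).

This density wave also minimizes the energy over all $2^L$ sectors, in agreement with the fermionic simulations of Ref.~\cite{fhc}. Changing the sector only changes the signs of terms in Eq.~(\ref{spin}). In the string basis of the alternating sector it therefore only changes the signs of entries of $\mathcal L$. That cannot raise the largest eigenvalue of a nonnegative matrix.

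\section{Summary and Outlook}

We have shown that the $\nu=1$ state is incompressible at every nonzero field in all paired sectors, including disordered ones. In the alternating sector it is a fully gapped charge density wave, and $\gamma/h$ diverges as $h\to0$ in the thermodynamic limit.

Our two exponents do not coincide. The field couples to an operator of dimension $1/4$, so scaling predicts $\gamma\propto h^{4/7}$ \cite{dko}, close to the exponent measured in Ref.~\cite{fhc}. We have proved this power only as an upper bound.

Other sectors, and the fractional insulators of Ref.~\cite{sm}, lie outside our proof. Even the bosonization argument needs care there. For the unit cell $----++++$, the Fourier component of $\prod_{i\le j}G_i$ at wave vector $\pi/2$ vanishes, so the cosine that drives the instability is absent at first order in $h$. It would be interesting to know how the gap opens in such patterns.

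\appendix

\section{Zeros of the partition function}\label{app:ly}

Equation~(\ref{LY}) is a form of the Suzuki--Fisher theorem \cite{sf}. We give a short proof that covers our site-dependent fields. It uses a representation by matchings, as in Ref.~\cite{bg}, and the argument of Heilmann and Lieb \cite{hl}.

Write the spin components along the two axes as $d_j+d_j^\dagger$ and $i(d_j-d_j^\dagger)$, with hard-core bosons $d_j$. Then
\begin{multline}
K(z)=t\sum_j(d_j^\dagger d_{j+1}+{\rm h.c.})\\
+\sum_j\big[(z_j+iv_j)d_j+(z_j-iv_j)d_j^\dagger\big],
\end{multline}
where $z_j\in\{0,z\}$ and $v_j$ is real.

Take $n\ge2$ periodic time steps of length $\epsilon=\beta/n$. Give each space-time point an incoming and an outgoing vertex, joined by an edge of weight $1$. Join the outgoing vertex at site $j$ to the next incoming vertices at $j$ and $j\pm1$, with weights $1$ and $\epsilon t$ respectively. An unmatched outgoing vertex has weight $\epsilon(z_j+\epsilon+iv_j)$, and an unmatched incoming vertex has weight $\epsilon(z_j+\epsilon-iv_j)$.

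Call a point empty when its two vertices are matched to each other. The weighted sum over matchings is then $\Tr T^n$, with a transfer matrix $T=1+\epsilon K(z)+O(\epsilon^2)$ on the occupations.

For any graph $\Gamma$ with edge weights $w_{aa'}\ge0$ and vertex weights $\zeta_a$, the matching sum obeys
\begin{equation}
\frac{Z_\Gamma}{Z_{\Gamma-a}}=\zeta_a+\sum_{a'}w_{aa'}\frac{Z_{\Gamma-a-a'}}{Z_{\Gamma-a}} .
\end{equation}
If all $\re\zeta_a>0$, induction on the number of vertices shows that these ratios have positive real part and that $Z_\Gamma\ne0$. Hence $\Tr T^n\neq0$ for $\re z>0$. As $n\to\infty$ it converges locally uniformly to $Z_\beta(z)$, which is positive for real $z$. Hurwitz's theorem gives Eq.~(\ref{LY}).

\section{Energy gained from a weak field}\label{app:energy}

Here we prove the second inequality in Eq.~(\ref{Fbound}). Let $\lambda_L(w)$ be the largest eigenvalue of $K_{\rm ex}+wM$ on a ring of $L$ sites, with $M=\sum_jA_j$. Each bond has norm $t$, so the largest eigenvalues of open chains are additive up to $t$. It follows that $\varepsilon(w)=\lim\lambda_L(w)/L$ exists and that $|\lambda_L(w)-L\varepsilon(w)|\le2t$.

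Split $F$ into its $A$ and $B$ parts, with fields in $[0,w]$. The entries of $\mathcal L$ increase with the fields, so convexity and the symmetry $A\leftrightarrow B$ give
\begin{equation}
\lambda[2F]\le\tfrac12\big(\lambda[4F_A]+\lambda[4F_B]\big)\le\lambda_L(4w).
\end{equation}
It therefore suffices to show that
\begin{equation}\label{goal}
\varepsilon(w)-\varepsilon(0)\le Ct(w/t)^{8/7}.
\end{equation}
The left side is at most $w$, so we may assume $0<w\le t$.

We first compare with a finite ring. Regard a state of $2R$ spins as a matrix $X$ on $R$ spins, with the second half of the ring acting by right multiplication. The operator $K$ of the long ring differs from $\mathcal L$ of the short ring only in the closing bonds. The term $A_1A_RX+XA_1A_R$ becomes $A_RXA_1+A_1XA_R$, and likewise for $B$.

On a string with commutation signs $\eta_1,\eta_R=\pm1$, this replaces the coefficient $1+\eta_1\eta_R$ by $\eta_1+\eta_R$, which has the same modulus. Thus $\lambda_{2R}(w)\le2\lambda_R(w)$. Iterating gives
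\begin{equation}\label{finite}
\varepsilon(w)\le\lambda_R(w)/R .
\end{equation}

Take $R=2p$ with odd $p\ge3$, and put $\vartheta=\pi/R$. At $w=0$ the $d$ bosons map to free fermions \cite{lsm}. The largest eigenvalue with $n$ of them is $2t\sin(n\vartheta)/\sin\vartheta$. The ground state has $n=p$ and is unique, so $\varepsilon(0)=2t/\pi$ and
\begin{equation}\label{casimir}
\lambda_R(0)/R-\varepsilon(0)\le2t/R^2 .
\end{equation}
The operator $M$ changes $n$ by one, which costs at least $2t\tan(\vartheta/2)\ge\pi t/R$.

We next use Newman's argument \cite{newman}. The function $Z_\beta(w)$ is even and entire of exponential type, and by Eq.~(\ref{LY}) its zeros $\pm i\xi_l$ are imaginary. Hadamard's factorization gives
\begin{equation}
\frac{Z_\beta(w)}{Z_\beta(0)}=\prod_l\Big(1+\frac{w^2}{\xi_l^2}\Big)\le\exp\frac{w^2Z_\beta''(0)}{2Z_\beta(0)} .
\end{equation}
As $\beta\to\infty$, this bounds the energy shift by its second-order perturbative value. Hence
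\begin{equation}\label{second}
\lambda_R(w)-\lambda_R(0)\le w^2\av{M^2}_0\,R/\pi t ,
\end{equation}
where the average is taken at $w=0$.

It remains to bound $\av{M^2}_0$. Wick's theorem gives $\av{A_jA_{j+r}}_0=\det[W_{a-b+1}]_{a,b=1}^r$, where $W_0=0$ and $W_l=\sin(\pi l/2)/(p\sin l\vartheta)$ otherwise \cite{lsm}. Since $W_l$ vanishes for even $l$, the determinant factors as $D_{\lfloor r/2\rfloor}D_{\lceil r/2\rceil}$, with $D_0=1$ and
\begin{equation}
D_n=\det\Big[\frac1{p\sin[(2a-2b+1)\vartheta]}\Big]_{a,b=1}^n .
\end{equation}
Cauchy's determinant formula gives
\begin{equation}
D_n=(p\sin\vartheta)^{-n}\prod_{l=1}^{n-1}\chi_l^{\,l-n},\quad
\chi_l=1-\frac{\sin^2\vartheta}{\sin^22l\vartheta}.
\end{equation}
Let $n_0=(p-1)/2$. Setting $x=\vartheta$ in the identity
\begin{equation}
\sin px=p\sin x\prod_{l=1}^{n_0}\Big(1-\frac{\sin^2x}{\sin^2(\pi l/p)}\Big)
\end{equation}
shows that $\prod_{l\le n_0}\chi_l=1/(p\sin\vartheta)$. Therefore $D_n=\prod_{l\le n_0}\chi_l^{\min(l,n)}$ for $n\le n_0+1$.

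Since $\sin2l\vartheta\le2l\sin\vartheta$, we have $0<\chi_l\le e^{-1/(4l^2)}$. Thus $D_n$ decreases with $n$, and $D_n\le(n+1)^{-1/4}$ for $n\le n_0$. It follows that $\av{A_jA_{j+r}}_0\le\sqrt{2/(r+1)}$ for $r\le p$. Summing around the ring gives $\av{M^2}_0\le4R^{3/2}$.

Equations~(\ref{finite}), (\ref{casimir}) and (\ref{second}) now yield
\begin{equation}
\varepsilon(w)-\varepsilon(0)\le\frac{2t}{R^2}+\frac{4w^2R^{3/2}}{\pi t}.
\end{equation}
Choosing an allowed $R$ between $(t/w)^{4/7}$ and $7(t/w)^{4/7}$ proves Eq.~(\ref{goal}).

\begin{thebibliography}{99}
\bibitem{schweizer} C. Schweizer {\em et al.}, Nat. Phys. {\bf 15}, 1168 (2019).
\bibitem{sm} V. Sharma and E. J. Mueller, {\em One-dimensional $Z_2$ lattice gauge theory in periodic Gauss-law sectors}, arXiv:2406.19565.
\bibitem{borla} U. Borla, R. Verresen, F. Grusdt, and S. Moroz, Phys. Rev. Lett. {\bf 124}, 120503 (2020).
\bibitem{kebric} M. Kebri\v{c}, L. Barbiero, C. Reinmoser, U. Schollw\"ock, and F. Grusdt, Phys. Rev. Lett. {\bf 127}, 167203 (2021).
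\bibitem{fhc} J. Frank, E. Huffman, and S. Chandrasekharan, {\em Emergence of Gauss' law in a $Z_2$ lattice gauge theory in $1+1$ dimensions}, arXiv:1904.05414.
\bibitem{pcs} S. D. Pace, A. Chatterjee, and S.-H. Shao, {\em Lattice T-duality from non-invertible symmetries in quantum spin chains}, arXiv:2412.18606.
\bibitem{sf} M. Suzuki and M. E. Fisher, J. Math. Phys. {\bf 12}, 235 (1971).
\bibitem{pl} O. Penrose and J. L. Lebowitz, Commun. Math. Phys. {\bf 39}, 165 (1974).
\bibitem{grs} F. Guerra, L. Rosen, and B. Simon, Commun. Math. Phys. {\bf 41}, 19 (1975).
\bibitem{rt} C. Rayudu and J. Takahashi, {\em Spectral gap of Lee-Yang Hamiltonians}, arXiv:2607.10765.
\bibitem{bglw} S. Bravyi, D. Gosset, Y. Liu, and B. Wong, {\em Efficient quantum algorithm for Heisenberg spin systems}, arXiv:2607.14401.
\bibitem{hk} M. B. Hastings and T. Koma, Commun. Math. Phys. {\bf 265}, 781 (2006).
\bibitem{ransford} T. Ransford, {\em Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Secs.~3.6 and 6.4.
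\bibitem{gallavotti} G. Gallavotti, Stud. Appl. Math. {\bf 50}, 89 (1971).
\bibitem{blu} C. Benassi, B. Lees, and D. Ueltschi, {\em Correlation inequalities for the quantum XY model}, arXiv:1510.03215.
\bibitem{ps} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. {\bf 85}, 377 (1991).
\bibitem{dko} D. V. Dmitriev, V. Ya. Krivnov, and A. A. Ovchinnikov, Phys. Rev. B {\bf 65}, 172409 (2002).
\bibitem{bg} S. Bravyi and D. Gosset, Phys. Rev. Lett. {\bf 119}, 100503 (2017).
\bibitem{hl} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. {\bf 25}, 190 (1972).
\bibitem{lsm} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) {\bf 16}, 407 (1961).
\bibitem{newman} C. M. Newman, Commun. Math. Phys. {\bf 41}, 1 (1975).
\end{thebibliography}

\end{document}
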